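\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\stat}[1]{\bigskip\noindent{\sc #1}\ }
\newcommand{\pf}{\medskip\noindent{\sc Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf GLOBAL MINIMALITY AND WEDGE EXTENSION OF CR FUNCTIONS:}

{\bf THE OPTIMAL SMOOTHNESS AND THE FAILURE OF THE CONVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction.}

A generic submanifold $M\subset\C^n$ is {\it minimal} at $p$ if no submanifold of $M$ of positive codimension through $p$ has the same CR dimension as $M$. At such a point CR functions extend holomorphically to a wedge, by theorems of Tr\'epreau \cite{TR1} for hypersurfaces and of Tumanov \cite{TU1,TU2} in general. For germs of CR functions on smooth manifolds, Baouendi and Rothschild \cite{BR} proved that minimality is also necessary.

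For functions defined on all of $M$, Tr\'epreau \cite{TR2} conjectured that it suffices for $M$ to be {\it globally minimal} at $p$: the points joined to $p$ by complex tangential curves should fill a neighborhood of $p$. Merker \cite[Theorem 3.4]{ME} and J\"oricke \cite{JO} proved this, with extension at every point of the orbit of $p$, for manifolds of class $C^{2,\alpha}$. The same smoothness is assumed in the survey \cite{MP2}, and I know of no improvement in codimension greater than one. Merker also conjectured the converse of his theorem.

We determine the exact smoothness that is needed, and we disprove the converse. Let $\omega$ be a concave modulus of continuity. We say that $M$ is of class $C^{1,\omega}$ if it is locally the graph of a function whose differential has modulus $O(\omega)$. The conditions of Dini and of Osgood are
$$
{\rm (D)}\quad\int_0^1\frac{\omega(t)}{t}\,dt<\infty,
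\qquad\qquad
{\rm (O)}\quad\int_0^1\frac{dt}{\omega(t)}=\infty .
$$
Our first result reads: {\it the theorem of Merker and J\"oricke holds for all generic manifolds of class $C^{1,\omega}$ if and only if $\omega$ satisfies both {\rm (D)} and {\rm (O)}} (Corollary 3.4, Theorems 4.1 and 4.2). Thus it is true in the classes $C^2$ and $C^{1,1}$ and for $\omega(t)\sim t\log(1/t)$, and it is false in $C^{1,\alpha}$ for every $\alpha<1$.

Condition (O) is needed only because, without it, curves can escape from a complex hypersurface contained in $M$. It disappears when orbits are defined by chains of small analytic discs, and this is the main theorem: {\it global minimality in the sense of discs implies wedge extension on all manifolds of class $C^{1,\omega}$ if and only if $\omega$ satisfies {\rm (D)}} (Theorems 3.3 and 4.1). Condition (D) is also the exact threshold for Tumanov's local theorem.

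Finally, {\it there is a connected real analytic hypersurface in $\C^3$ with a non-open orbit, on which every continuous CR function is the restriction of an entire function} (Theorem 5.1). So the converse conjectured in \cite{ME} is false.

As in \cite{ME}, we show that the span of the directions of extension is invariant along an orbit. Holomorphic lifts of discs to the conormal bundle, and deformations of $M$ in a direction of extension, are tools due to Tumanov \cite{TU1,TU3}; see also \cite{BRT}. Chains of discs replace curves, for $C^{2,\alpha}$ manifolds, in a remark of \cite[\S1]{MP1} based on Tumanov's work. We also use the approximation method of Baouendi and Treves \cite{BT}, the maximal rank argument of Sussmann \cite{SU} and Stefan \cite{ST}, and the edge-of-the-wedge construction of Ayrapetyan and Henkin \cite{AH}. All of these are proved here in the form required. The new point is that one exact identity for the difference of two discs (Proposition 2.3) yields both the directions of extension and their propagation. It needs no second derivative of $M$, and it can be iterated without loss of smoothness.

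\medskip
{\bf Remark.} For hypersurfaces, local extension is known under much weaker assumptions \cite{CH}; our example for (D) has codimension two. It rests on the classical role of (D) in conformal mapping \cite{PO}. We do not decide whether, without (D), global minimality still gives extension to some open set thinner than a wedge.

\head{\S 1. A linear boundary value problem with Dini coefficients.}

A {\it modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. Then $\omega(t)/t$ is nonincreasing. If $\omega$ satisfies (D), so does $C(\omega(\sqrt t)+\sqrt t)$.

Let $\Delta$ be the unit disc, let $\|\cdot\|$ be the norm of $L^2(\partial\Delta,d\theta/2\pi)$, and let $T$ be the conjugation operator, which has norm $1$. A function $W\in L^2$ belongs to the Hardy space $H^2$ if and only if $\Re W=c-T\Im W$ for a constant $c$, and then $c=\Re W(0)$.

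Let $a$ be a real $d\times d$ matrix function on $\partial\Delta$ with $|a|\le1/5$, and let $g\in L^2$ take values in $\R^d$. By the contraction principle, the problem
\begin{equation}\label{lin}
\Im W=a\Re W+g\quad\hbox{on }\partial\Delta,\qquad W\in (H^2)^d,
\end{equation}
has exactly one solution with a given $c=\Re W(0)$. It satisfies $\|\Re W\|\le\frac54(|c|+\|g\|)$, and it depends continuously in $L^2$ on $(a,g,c)\in L^\infty\times L^2\times\R^d$.

\stat{Proposition 1.1.} {\it Let $I\subset\partial\Delta$ be open. Consider a family of solutions of \eqref{lin}, bounded in $L^2$, whose data $a,g$ are uniformly bounded on $I$ and have on $I$ a common modulus $\sigma$ satisfying {\rm (D)}. Then these solutions are continuous on $\Delta\cup I$, and they form a relatively compact family for locally uniform convergence on $\Delta\cup I$.}

\pf Take real $\psi,\psi_1\in C_c^\infty(I)$ with $0\le\psi_1\le1$ and $\psi_1=1$ near ${\rm supp}\,\psi$. Put $a_0=\psi_1a$, $g_0=\psi_1g$ and $g_1=(1-\psi_1)\Im W$. Then $\Im W=a_0\Re W+g_0+g_1$, that is,
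$$
W=b\overline W+\gamma_0+\gamma_1,\qquad b=(1-ia_0)^{-1}(1+ia_0),\qquad\gamma_j=2i(1-ia_0)^{-1}g_j .
$$
Apply the Cauchy projection $P$ onto $H^2$. With $K=[P,b]$ we obtain
$$
\psi W=K(\overline{\psi W})+R,\qquad
R=[\psi,K]\overline W+\psi b\overline{W(0)}+\psi P\gamma_0+\psi P\gamma_1 .
$$
The kernel of $K$ is $(b(\tau)-b(\zeta))/2\pi i(\tau-\zeta)$. It is dominated by the integrable function $C\sigma(|\tau-\zeta|)/|\tau-\zeta|$.

The remainders $R$ are uniformly bounded and equicontinuous. Indeed, the kernels of $[\psi,K]$ are equicontinuous, $\gamma_1$ vanishes near ${\rm supp}\,\psi$, and
$$
P\gamma_0(\zeta)=\gamma_0(\zeta)+\frac1{2\pi i}\int\frac{\gamma_0(\tau)-\gamma_0(\zeta)}{\tau-\zeta}\,d\tau,
$$
where $\gamma_0$ has modulus $C\sigma$.

Split $K=K'+K''$ by a smooth cutoff, with the kernel of $K'$ supported in $|\tau-\zeta|<\eta$. The norms of $K'$ on $L^2$ and on $L^\infty$ tend to $0$ with $\eta$, uniformly in the family. The operators $K''$ send bounded sets of $L^2$ to bounded equicontinuous sets. For small fixed $\eta$, the Neumann series of $Y\mapsto K'\overline Y$ converges in both spaces, so $\psi W$ is bounded in $L^\infty$. Letting $\eta\to0$, we see that the functions $\psi W$ are uniformly as close as we please to an equicontinuous family. Hence they are equicontinuous. The Poisson formula and Ascoli's theorem finish the proof. \qed

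The dual problem concerns row vectors $\Xi$ with entries in $H^2$:
\begin{equation}\label{dual}
\Im\Xi=-(\Re\Xi)\,a .
\end{equation}
After transposition it has the form \eqref{lin}. Solutions of the two problems satisfy
\begin{equation}\label{pair}
\Im(\Xi W)=(\Re\Xi)\,g\quad\hbox{on }\partial\Delta .
\end{equation}

\stat{Proposition 1.2.} {\it Suppose that $a$ has a Dini modulus on $\partial\Delta$, and let $\zeta_0\in\partial\Delta$. The solutions of \eqref{dual}, and those of \eqref{lin} with $g=0$, are continuous on $\overline\Delta$. In each case there is exactly one solution with a prescribed real part at $\zeta_0$. It depends continuously on $a$, in the uniform norms, as long as $a$ keeps a fixed Dini modulus.}

\pf Continuity follows from Proposition 1.1. If $g=0$, then $\Xi W$ is real on $\partial\Delta$, hence constant. Moreover $|\Im W(0)|\le\frac14|\Re W(0)|$, and likewise for $\Xi$. So if $\Re\Xi(0)$ is the transpose of $c=\Re W(0)$, the constant $\Xi W$ is at least $\frac{15}{16}|c|^2$.

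If $\Re W(\zeta_0)=0$, then $W(\zeta_0)=0$, hence $c=0$ and $W=0$. Thus $\Re W(0)\mapsto\Re W(\zeta_0)$ is an automorphism of $\R^d$, and the same holds for $\Xi$. Solutions with a fixed real part at $0$ depend continuously on $a$ in $L^2$, hence uniformly by Proposition 1.1. So this automorphism depends continuously on $a$. \qed

\head{\S 2. Application to discs attached to a generic manifold.}

Let $M\subset\C^n$ be a generic $C^1$ submanifold of CR dimension $m\ge1$ and codimension $d=n-m\geq1$. We write $CR(M)$ for the space of continuous functions $f$ such that $f\,dZ_1\wedge\dots\wedge dZ_n=f\,dZ$ is closed on $M$ in the sense of currents. Locally uniform limits of holomorphic functions are CR.

A {\it wedge} at $p$ is a set $\cW=\{x+\eta:x\in V,\ \eta\in\Gamma\}$, where $V$ is a small neighborhood of $p$ in $M$ and $\Gamma$ is a truncated open convex cone in a complement of $T_pM$. By the inverse function theorem, every wedge contains one built on any other given complement. We say that $f$ {\it extends to} $\cW$ if $f|_V$ has a continuous extension to $V\cup\cW$ that is holomorphic in $\cW$.

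{\it In \S2 and \S3, $M$ is of class $C^{1,\omega}$ and $\omega$ satisfies {\rm (D)}.}

\medskip
Near any point of $M$ we may choose complex affine coordinates $Z=(z,w)\in\C^m\times\C^d$, with $z=x+iy$ and $w=u+iv$, in which $M$ is a graph $v=h(z,u)$ with $h(0)=0$ and $dh(0)=0$. After a cutoff, $h$ has compact support in $\C^m\times\R^d$, $|dh|\le1/10$, and the graph agrees with $M$ over a neighborhood of $\{|X|\le R,\ |y|\le R\}$, where $X=(x,u)$. The part $U$ of the graph lying over $\{|X|<R/10,\ |y|<R/10\}$ will be called a {\it chart}. Put $\pi(Z)=(z,u)$. The {\it conormal} covectors at $q\in U$ are the complex linear forms $\xi$ such that $\Im\xi$ vanishes on $T_qM$. They are given by
\begin{equation}\label{conormal}
\xi=(\xi_z,\xi_w)=\mu\,(-2ih_z,\ 1-ih_u),\qquad\mu=\Re\xi_w\in\R^d .
\end{equation}

A {\it collar} is a $C^1$ map $G:V\times[0,\delta)\to\C^n$, with $V$ open in $M$ and $G(q,0)=q$, having the following property. For every $f\in CR(M)$, some sequence of entire functions converges uniformly on the image of $G$, with limit $f$ on $V$. We call $\partial_sG(q,0)$ the {\it direction} of the collar at $q\in V$. We do not require $G$ to be an immersion.

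We first show that in a chart a single sequence serves for all collars. Let $\Lambda$ be the part of the graph over $\{|X|\le R,\ y=0\}$, and put
$$
E_\lambda f(Z)=(\lambda/\pi)^{n/2}\int_\Lambda f(Z')\,e^{-\lambda(Z-Z')^2}dZ',\qquad Z^2=\sum Z_j^2 .
$$

\stat{Lemma 2.1.} {\it For $f\in CR(M)$, the entire functions $E_\lambda f$ tend to $f$ uniformly on $U$ as $\lambda\to\infty$. If $\eta$ is the direction of a collar at $q\in U$, there is a compactly supported $C^1$ map $k:\C^m\times\R^d\times[0,\delta]\to\R^d$ with
$$
k(\cdot,0)=0,\qquad|d_{z,u}k|\le1/10,\qquad(0,i\partial_sk(\pi q,0))\equiv\eta\mod T_qM,
$$
such that, for every $f\in CR(M)$, the $E_\lambda f$ converge uniformly on}
\begin{equation}\label{defo}
\{v=h(z,u)+k(z,u,s):\ (z,u)\in\pi(U),\ 0\le s\le\delta\}.
\end{equation}

\pf The map $(q',s)\mapsto(\pi G(q',s),s)$ is a local $C^1$ diffeomorphism at $(q,0)$. So the image of $G$ contains graphs $v=h+k_0(z,u,s)$, $0\le s\le\delta$, over a neighborhood $V'\subset\pi(U\cap V)$ of $\pi q$. Here $k_0$ is $C^1$, vanishes for $s=0$, and has the required derivative at $(\pi q,0)$. Take $\beta\in C^\infty_c(V')$ with $0\le\beta\le1$ and $\beta=1$ near $\pi q$. Set $k=k_0(z,u,\beta(z,u)s)$, extended by zero. For small $\delta$ we have $|d_{z,u}k|\le1/10$ and $|k|\le R/20$.

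Define $\tilde f(z,u,s)$ at the point $v=h+k(z,u,s)$ as follows. Over $V'$ it is the limit of the entire functions given by the collar, and elsewhere it is $f$. This function is continuous. Let $\Lambda_{y,s}$ be the part of $\{v=h+k(\cdot,s)\}$ with $|X|\le R$ and with $y$ fixed. Let $Z\in\Lambda_{y,s}$ belong to \eqref{defo}. We move the contour in $E_\lambda f(Z)$ twice.

First pass from $\Lambda=\Lambda_{0,0}$ to $\Lambda_{y,0}$ through the $\Lambda_{ty,0}$. Stokes' formula holds for continuous weakly closed forms, by regularization in the coordinates $(z,u)$. On the lateral boundary $|X'|=R$ we have $\Re(Z-Z')^2\ge(0.9R)^2-(0.5R)^2>0$, so the error is exponentially small. Next pass from $\Lambda_{y,0}$ to $\Lambda_{y,s}$, replacing $f$ by $\tilde f$. This changes nothing, because the contour moves only over a compact subset of $V'$, where $\tilde f$ is a uniform limit of entire functions.

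Now $\Lambda_{y,s}$ is a graph over a ball of $\R^n$ with Lipschitz constant at most $1/5$, and it contains $Z$. On it the kernel is bounded by $C\lambda^{n/2}e^{-\lambda|X-X'|^2/2}$. Its integral is $1+o(1)$, as one sees by moving the contour to $Z+\R^n$. Hence $E_\lambda f(Z)\to\tilde f(z,u,s)$ uniformly. The first assertion is the case $k=0$. \qed

We call $k$ a {\it bump} for $\eta$. We extend it to $s<0$ as an odd function of $s$; it remains $C^1$.

Let $\cH$ be the separable Hilbert space of holomorphic functions on $\Delta$ with derivative in $H^2$. Its bounded sets are bounded in $C^{1/2}(\overline\Delta)$. A {\it disc} is an element $A=(z,w)$ of $\cH^n$, and it is {\it attached to} a set if that set contains $A(\partial\Delta)$.

Fix bumps $k_1,\dots,k_l$, where $l=0$ is allowed. Fix smooth functions $0\le\chi_j\le1$ on $\partial\Delta$ whose supports are disjoint and avoid $1$. Let $I$ be the complement of these supports. For $z\in\cH^m$, $c\in\R^d$ and small $t\in\R^l$, consider Bishop's equation
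\begin{equation}\label{bishop}
u=c-Tv,\qquad v=h(z,u)+\sum_jk_j(z,u,t_j\chi_j)\quad\hbox{on }\partial\Delta .
\end{equation}

\stat{Lemma 2.2.} {\it {\rm (a)} Equation \eqref{bishop} has a unique solution $u\in L^2$. It defines a disc $A=(z,u+iv)$, which is locally bounded in $\cH^n$ and continuous in the uniform norm as a function of $(z,c,t)$. Every disc attached to $U$ arises in this way with $t=0$.

{\rm (b)} For $\zeta\in\Delta\cup I$, the point $A(\zeta)$ is a $C^1$ function of $(z,c,t)$. Its derivative $\dot A(\zeta)$ in a given direction is holomorphic in $\Delta$ and jointly continuous in $(z,c,t)$ and $\zeta\in\Delta\cup I$.

{\rm (c)} If $z$ ranges over polynomials of bounded degree, then $A'(\zeta)$ is also jointly continuous for $\zeta\in\Delta\cup I$.

{\rm (d)} For $t=0$ and $\zeta_0\in I$, the matrix $\partial u(\zeta_0)/\partial c$ is invertible.}

\pf (a) The function $v$ is $\frac15$-Lipschitz in $u$, so \eqref{bishop} is a contraction in $L^2$. Its solution is Lipschitz in $(z,c,t)$ for the $L^2$ norms. The same estimate, applied to translates in $\theta$, gives $\|\partial_\theta u\|\le C(\|\partial_\theta z\|+|t|)$. Uniform continuity follows by interpolation. This part does not use (D).

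(b) A difference quotient of $w$ in a direction $(\dot z,\dot c,\dot t)$ solves \eqref{lin}. Its data are formed from the first derivatives of $h$ and $k_j$, averaged along the segment between the two discs. By (a), these data converge uniformly as the increment tends to $0$. On $I$ they involve only $dh$ and $\dot z$, so they have a common modulus $C(\omega(\sqrt{\,\cdot\,})+\sqrt{\,\cdot\,})$. Hence the quotients converge in $L^2$ to the solution of the linearized equation. By Proposition 1.1 they converge locally uniformly on $\Delta\cup I$.

The same argument shows that $\dot A$ converges locally uniformly on $\Delta\cup I$ if the parameters converge and the directions converge uniformly while staying bounded in $\cH$. The unit ball of $\cH$ is compact in the uniform norm. So the differential of $A(\zeta)$ is continuous in operator norm, and (b) follows.

(c) The function $W=\partial_\theta w=i\zeta w'$ is locally bounded in $H^2$ as a function of the parameters. On $I$ it satisfies $\Im W=h_u\Re W+2\Re(h_z\partial_\theta z)$. Apply Proposition 1.1, and identify the limits by (a).

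(d) This is Proposition 1.2 for $a=h_u(\pi A)$. \qed

Let $A$ be attached to $U$. Write $p=A(1)$ and $z=z(p)+\varphi_0$, so that $\varphi_0(1)=0$. By (b), (d) and the implicit function theorem, the solutions of \eqref{bishop} near $A$ form a family $A_{q,\varphi,t}$, with $C^1$ parameters $(q,\varphi,t)$ near $(p,\varphi_0,0)$, characterized by
$$
A_{q,\varphi,t}(1)=q\in M,\qquad z=z(q)+\varphi,\qquad\varphi(1)=0 .
$$
Suppose that all $t_j\ge0$. Then the boundaries of these discs lie in the union of the sets \eqref{defo}. By the maximum principle, the $E_\lambda f$ converge uniformly on the union of the discs. With (b) and (c) this gives:

\medskip
$(*)$ {\it If $\varphi$ is a polynomial and all $t_j\ge0$, then $(q,s)\mapsto A_{q,\varphi,t}(1-s)$ is a collar, with direction $-A'_{q,\varphi,t}(1)$ at $q$.}
\medskip

Let $\cN_p$ be the space of conormal covectors $\xi$ at $p$ such that $\Im\langle\xi,\eta\rangle=0$ for the direction $\eta$ of every collar at $p$. A collar at $p$ is also a collar at nearby points, with continuously varying direction. Hence $\cN=\bigcup_p\cN_p$ is closed in the conormal bundle.

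\stat{Proposition 2.3.} {\it Let $A$ be a disc attached to a chart $U$, and let $\xi\in\cN_{A(1)}$. There is a covector $\xi(\zeta)$, holomorphic in $\Delta$ and continuous on $\overline\Delta$, such that $\xi(1)=\xi$ and $\xi(\zeta)\in\cN_{A(\zeta)}$ for all $\zeta\in\partial\Delta$.}

\pf Write $A=A_{p,\varphi,0}$. Let $\Xi$ solve \eqref{dual} for $a=h_u(\pi A)$, with $\Re\Xi(1)=\Re\xi_w$, and put $\mu=\Re\Xi$. By \eqref{conormal},
$$
\xi(\zeta)=(-2i\mu h_z(\pi A),\ \Xi),\qquad\zeta\in\partial\Delta,
$$
is a continuous conormal covector along $A$, and $\xi(1)=\xi$.

Suppose first that $\varphi$ is a polynomial. Take a bump $k$, a function $\chi$ vanishing near $1$, and a polynomial $\psi$ with values in $\C^m$ that is divisible by $(1-\zeta)^2$. For small $\tau>0$ put
$$
A^\tau=A_{p,\varphi+\tau\psi,\tau},\qquad D=A^\tau-A=(\tau\psi,D_w).
$$
Then $D(1)=0$. By $(*)$, both $-A'(1)$ and $-(A^\tau)'(1)$ are directions of collars at $p$. Since $\psi'(1)=0$, it follows that
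\begin{equation}\label{zero}
\Im\big(\xi_wD_w'(1)\big)=0 .
\end{equation}
Let $a^\tau$ and $b^\tau$ be the averages of $h_u$ and $h_z$ along the segment from $\pi A$ to $\pi A^\tau$. On $\partial\Delta$ we have the exact equation
$$
\Im D_w=a^\tau\Re D_w+g^\tau,\qquad g^\tau=2\tau\Re(b^\tau\psi)+k(\pi A^\tau,\tau\chi).
$$
The $a^\tau$ have a common Dini modulus, tend uniformly to $a$, and satisfy $a^\tau(1)=a(1)$. Let $\Xi^\tau$ solve \eqref{dual} for $a^\tau$, with $\Re\Xi^\tau(1)=\Re\xi_w$. Then $\Xi^\tau(1)=\xi_w$, and $\Xi^\tau\to\Xi$ uniformly by Proposition 1.2.

Put $F=\Xi^\tau D_w$. By \eqref{zero}, $\Im F(\rho)/(1-\rho)\to0$ as $\rho\uparrow1$. By \eqref{pair}, $\Im F=(\Re\Xi^\tau)g^\tau=O(|1-\zeta|^2)$ on $\partial\Delta$. Since $|\zeta-\rho|\ge|\zeta-1|/2$ there, the Poisson formula and dominated convergence give
$$
\int_{\partial\Delta}\frac{(\Re\Xi^\tau)\,g^\tau}{|1-\zeta|^2}\,d\theta=0 .
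$$
Divide by $\tau$ and let $\tau\to0$:
\begin{equation}\label{key}
\int_{\partial\Delta}\frac{\mu\,\big[\,2\Re(h_z(\pi A)\psi)+\chi\,\partial_sk(\pi A,0)\,\big]}{|1-\zeta|^2}\,d\theta=0 .
\end{equation}

Take $\chi=0$ and $\psi=(1-\zeta)^2\zeta^je$, with $j\ge0$ and $e\in\C^m$ arbitrary. Since $(1-\zeta)^2=-\zeta|1-\zeta|^2$, we get $\int\mu h_z(\pi A)\zeta^{j+1}d\theta=0$. So $\xi(\zeta)$ extends holomorphically to $\Delta$.

Next take $\psi=0$, and let $k$ be a bump for the direction $\eta$ of a collar at $A(\zeta_1)$, where $\zeta_1\ne1$. Let $\chi/\int\chi$ concentrate at $\zeta_1$. Then \eqref{key} gives
$$
0=\mu(\zeta_1)\,\partial_sk(\pi A(\zeta_1),0)=\Im\langle\xi(\zeta_1),\eta\rangle .
$$
Thus $\xi(\zeta_1)\in\cN_{A(\zeta_1)}$.

For general $\varphi$, choose polynomials $\varphi_j\to\varphi$ in $\cH^m$ with $\varphi_j(1)=0$. The discs $A_{p,\varphi_j,0}$ converge uniformly to $A$. Their covectors converge uniformly to $\xi(\zeta)$ by Proposition 1.2. The conclusion follows because $\cN$ is closed. \qed

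\head{\S 3. Orbits of discs and extension to wedges.}

\stat{Definition 3.1.} Let $M$ be any generic $C^1$ manifold and let $p\in M$. The {\it orbit of curves} $\cO[p]$ is the set of points joined to $p$ by piecewise $C^1$ curves with velocity in $T^cM$. For an open cover $\cU$ of $M$, the {\it orbit of discs} $\cO_\cU[p]$ is the set of points joined to $p$ by a finite chain of boundaries of discs, each attached to a member of $\cU$. We call $M$ globally minimal at $p$ {\it in the sense of curves} if $\cO[p]$ is a neighborhood of $p$. We call it globally minimal {\it in the sense of discs} if $\cO_\cU[p]$ is a neighborhood of $p$ for every $\cU$.

\medskip
Fix a countable family of charts covering $M$. Call $\cU$ {\it fine} if each of its members lies in one of these charts. Every cover has a fine refinement, and refining a cover can only shrink the orbits.

\stat{Proposition 3.2.} {\it If $\cU$ is fine, then $\cO=\cO_\cU[p]$ is a second countable, injectively immersed $C^1$ submanifold of $M$. For $q\in\cO$ we have $T_q\cO\supset T^c_qM$, and $\langle\xi,Y\rangle=0$ for all $\xi\in\cN_q$ and $Y\in T_q\cO$.}

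\pf An automorphism of $\Delta$ moves any two distinct boundary points to $1$ and $-1$. So $\cO$ is the set of endpoints $e(\sigma)=A_N(-1)$ of chains $\sigma=(A_1,\dots,A_N)$ with $A_1(1)=p$ and $A_j(-1)=A_{j+1}(1)$. Here each $A_j$ is attached to a member of $\cU$, and is labelled by a chart containing that member. By Lemma 2.2 with $l=0$, these chains form a second countable $C^1$ Hilbert manifold $\mathcal C$, with local coordinates $(\varphi_1,\dots,\varphi_N)$. The map $e:\mathcal C\to M$ is $C^1$.

If we freeze the $\varphi_j$ of a chain and move its initial point, the endpoint moves by a local $C^1$ diffeomorphism of $M$. Its inverse is given by the reversed chain $\sigma^{-1}$, made of the discs $A_j(-\zeta)$. Let $\ell$ be the maximal rank of $de$, and call $\sigma$ regular if the rank at $\sigma$ is $\ell$. Appending discs to a regular chain leaves it regular. By retracing a regular chain and then going to $q$, we see that every $q\in\cO$ is the endpoint of a regular chain $\sigma$. By the rank theorem, $e$ maps small neighborhoods of $\sigma$ onto a germ $S_\sigma$ of an $\ell$-dimensional $C^1$ submanifold at $q$.

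Let $\sigma'$ be any chain ending at $q$. The chain $\sigma''$ that runs through $\sigma$, then $\sigma'^{-1}$, then $\sigma'$, is regular and ends at $q$. Varying only its first block shows that $S_\sigma\subset S_{\sigma''}$, so these germs are equal. Varying only its last block shows that $e$ maps a neighborhood of $\sigma'$ into $S_\sigma$. Hence the germ depends only on $q$. These germs give $\cO$ a manifold structure for which $e$ is a continuous surjection. Since $\mathcal C$ is second countable, countably many of the corresponding submanifolds cover $\cO$.

Append the constant disc at $q$ to a chain, and vary its $\varphi$ in the direction $(1-\zeta)Y_z/2$, where $Y=(Y_z,Y_w)\in T^c_qM$. The variation of this disc is $(1-\zeta)Y/2$, because that solves the linearized equation and vanishes at $1$. So $Y\in T_q\cO$.

Finally let $\xi\in\cN_q$ and $Y\in T_q\cO$. Write $Y=\dot A_N(-1)$ for a variation $(\dot A_j)$ of a regular chain ending at $q$. Apply Proposition 2.3 to the reversed discs, one after another. We obtain holomorphic covectors $\xi_j(\zeta)$, conormal along $A_j(\partial\Delta)$, with $\xi_N(-1)=\xi$ and $\xi_j(-1)=\xi_{j+1}(1)$. Since $\dot A_j$ is tangent to $M$ on $\partial\Delta$, the holomorphic function $\langle\xi_j,\dot A_j\rangle$ is real there, hence constant. Therefore $\langle\xi,Y\rangle=\langle\xi_1(1),\dot A_1(1)\rangle=0$. \qed

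We come to the main theorem. Its first part is the counterpart of \cite[Theorem 3.6]{ME} for orbits of any dimension.

\stat{Theorem 3.3.} {\it Let $M\subset\C^n$ be a generic submanifold of class $C^{1,\omega}$, where $\omega$ satisfies {\rm (D)}. Let $\cU$ be a fine cover and let $q\in\cO=\cO_\cU[p]$.

{\rm (a)} There are a neighborhood $V$ of $q$ in $M$ and a $C^1$ embedding $G:V\times[0,\delta)^r\to\C^n$, equal to the identity on $V\times\{0\}$, whose tangent space at $q$ contains $T_qM+iT_q\cO$. Every $f\in CR(M)$ extends to the image of $G$ as a uniform limit of entire functions.

{\rm (b)} If $\cO$ is a neighborhood of $p$, in particular if $M$ is globally minimal at $p$ in the sense of discs, there is a wedge at $q$ to which every $f\in CR(M)$ extends.}

\pf Let $H\subset\C^n/T_qM$ be the real span of the directions of collars at $q$. The pairing $\Im\langle\xi,\eta\rangle$ identifies the conormal space with the dual of $\C^n/T_qM$, and $\cN_q$ is the annihilator of $H$. By Proposition 3.2, $H$ contains the image of $iT_q\cO$.

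In a chart containing $q$, choose bumps $k_1,\dots,k_r$ for directions forming a basis of $H$. Put $\nu_j=\partial_sk_j(\pi q,0)$, and choose nonzero functions $\chi_j$ as in \eqref{bishop}. For $q'\in M$ near $q$, solve \eqref{bishop} with $z\equiv z(q')$ and $c=u(q')$, and let $G(q',t)$ be the center $A(0)$ of the disc. By Lemma 2.2, $G$ is $C^1$ and $G(q',0)=q'$. It has the form
$$
G(q',t)=q'+(0,iK(q',t)),\qquad K(q',0)=0 .
$$
At $(q,0)$, the $t_j$-derivative $W$ of $w$ solves $\Im W=h_u(\pi q)\Re W+\chi_j\nu_j$, with $\Re W(0)=0$. Taking means gives
$$
\partial_{t_j}K(q,0)=\nu_j\int\chi_j\,\frac{d\theta}{2\pi}.
$$
So $G$ is an embedding near $(q,0)$ with the stated tangent space. By Lemma 2.1 and the maximum principle, the $E_\lambda f$ converge uniformly on its image when all $t_j\geq0$. This proves (a).

In case (b), the second countable manifold $\cO$ contains an open subset of $M$, so $\dim\cO=\dim M$. Since $M$ is generic, $r=d$. Let $\Gamma$ be an open convex cone whose closure, apart from $0$, lies in the interior of the cone spanned by the $\nu_j$. By the inverse function theorem, the image of $G$ contains all points $q'+(0,i\nu)$ with $q'$ near $q$ and $\nu\in\Gamma$ small. On this wedge $\lim E_\lambda f$ is holomorphic, and it is continuous up to the edge, where it equals $f$. \qed

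\stat{Corollary 3.4.} {\it Let $M$ be of class $C^{1,\omega}$, where $\omega$ satisfies {\rm (D)}.

{\rm (a)} If $M$ is minimal at $p$, submanifolds being taken of class $C^1$, then all $f\in CR(M)$ extend to one wedge at $p$.

{\rm (b)} If $\omega$ also satisfies {\rm (O)}, then $\cO[p]\subset\cO_\cU[p]$ for every cover $\cU$. If moreover $M$ is globally minimal at $p$ in the sense of curves, then at each point of $\cO[p]$ all $f\in CR(M)$ extend to one wedge.}

\pf (a) By Proposition 3.2, a small piece of $\cO_\cU[p]$ is a submanifold through $p$ with the same CR dimension as $M$. So it is open, and Theorem 3.3 applies.

(b) We may assume that $\cU$ is fine. In a chart, $T^cM$ is given by $dw=B(z,u)\,dz$, where $B=2i(1-ih_u)^{-1}h_z$ has modulus $C\omega$. Let $\gamma$ be a $C^1$ complex tangential curve, with $z$-component $z(t)$. The continuous time-dependent vector field $(\dot z(t),B\dot z(t))$ is tangent to the orbit of discs through $\gamma(t_0)$. By Peano's theorem it has an integral curve in that orbit through $\gamma(t_0)$. By Osgood's uniqueness theorem this curve equals $\gamma$ near $t_0$. So the orbit of $\gamma(t)$ is locally constant in $t$, which proves the inclusion. Now apply Theorem 3.3. \qed

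\head{\S 4. Necessity of the conditions of Dini and Osgood.}

We may replace $\omega$ by $\min(\omega,1/5)$, and then by $\int\omega(ts)\beta(s)\,ds$, where $\beta$ is a smooth probability density supported in $(1/2,1)$. Near $0$ this changes $\omega$ by a bounded factor. So we assume that $\omega\le1/5$, that $\omega$ is smooth for $t>0$, and that $|\omega^{(j)}(t)|\le C_j\omega(t)/t^j$.

We shall use the boundary uniqueness theorem \cite{PI}: a function holomorphic in a connected wedge, continuous up to the edge, and zero on a smooth open piece of the edge, vanishes identically.

\stat{Theorem 4.1.} {\it Suppose that $\omega$ does not satisfy {\rm (D)}. Put $\gamma(u)=-\int_0^{|u|}\omega(t)\,dt$ and
$$
M=\{(z,w_1,w_2)\in\C^3:\ |z|<1,\quad v_1=|z|^2,\quad v_2=\gamma(u_2)+|z|^4\}.
$$
Then $M$ is generic of class $C^{1,\omega}$ and minimal at $0$. It is a single orbit of curves, and a single orbit of discs for every cover. Yet some $f\in CR(M)$ extends to no wedge at $0$.}

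\pf The function $\gamma$ is concave, $|\gamma'|\le1/5$, and $\gamma'$ has modulus $2\omega$. The pieces $M_\pm=M\cap\{\pm u_2>0\}$ are of class $C^\infty$.

{\it Orbits of curves.} With $z=\rho e^{i\vartheta}$, complex tangential curves satisfy
$$
du_1=-2\rho^2d\vartheta,\qquad(1+\gamma'(u_2)^2)\,du_2=-4\rho^4d\vartheta-\gamma'(u_2)\,d(\rho^4).
$$
So a radial path between $0$ and the circle of radius $\rho$ changes $u_2$ by at most $\rho^4/5$. A full turn on that circle changes it by more than $\rho^4$, with either sign as we choose.

The $(1,0)$ field of $M$ is
$$
L=\partial_z+i\bar z\,\partial_{u_1}+2iz\bar z^2(1-i\gamma')^{-1}\partial_{u_2}.
$$
At points with $z=0$ and $u_2\ne0$ one computes
$$
[L,\bar L]=-2i\,\partial_{u_1},\qquad[L,[\bar L,[L,\bar L]]]=-8i(1+\gamma'^2)^{-1}\partial_{u_2}.
$$
By Chow's theorem, the local orbits of these points are open. Each point of $M_\pm$ with $z\neq0$ is joined inside $M_\pm$ to the connected set $M_\pm\cap\{z=0\}$, by one turn and one radial path. Hence each of $M_\pm$ is a single orbit. From a point with $u_2=0$ we can reach both, so $M$ is a single orbit.

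Let $S\ni0$ be a connected $C^1$ submanifold with the same CR dimension as $M$. By Peano's theorem we can lift to $S$ a small loop made of a radial path, a full turn, and a radial return. The lift ends at a point with $z=0$ and $u_2\ne0$. So $S$ is open, and $M$ is minimal at $0$.

{\it Orbits of discs.} By Corollary 3.4(b), applied to the smooth manifolds $M_\pm$, each of them lies in one orbit of discs. Take $z=z_0+\varepsilon(1-\zeta)$, with $\varepsilon>0$ small and $\varepsilon\ne-z_0$, so that $|z|$ is not constant on $\partial\Delta$. As in Lemma 2.2(a), the equation
$$
u_2=c-T(\gamma(u_2)+|z|^4)
$$
has a solution that is continuous in $c$, has mean $c$, and satisfies $\|\partial_\theta u_2\|=O(\varepsilon)$. It is not constant, for otherwise $w_2$, and hence $|z|$, would be constant. Choose $w_1$ with $v_1=|z|^2$ and with any prescribed $u_1(1)$. We obtain discs of diameter $O(\varepsilon)$ attached to $M$.

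For $c=0$ the disc meets both $M_+$ and $M_-$. For a suitable $c=O(\varepsilon)$ we have $u_2(1)=0$, and the disc joins any prescribed point of $\{u_2=0\}$ to $M_+\cup M_-$. Thus $M$ is one orbit of discs, whatever the cover.

{\it A Green function.} Let $\Omega=\{w\in\C:\Im w>\gamma(\Re w)\}$. Let $\Phi$ map $\Omega$ conformally onto the exterior of $\overline\Delta$ in the Riemann sphere, with $\Phi(10i)=\infty$. It is continuous up to $\partial\Omega$, and $\cG=\log|\Phi|$ is the Green function of $\Omega$ with pole $10i$. We claim that
\begin{equation}\label{green}
\cG(b+iy)\le C_0\sqrt y\quad(b\in\partial\Omega,\ 0\le y\le1),\qquad\quad\lim_{y\downarrow0}\frac{\cG(iy)}y=\infty .
\end{equation}
Extended by zero, $\cG$ is subharmonic and uniformly bounded on the discs $|w-b|<2$, and it vanishes on their downward radii. Comparison with harmonic measure in a slit disc gives the first estimate.

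For real $x$ with $|x|\le1$, the domain $\Omega$ contains the half-plane above its tangent line at $x+i\gamma(x)$. Comparing with the Green function of this half-plane gives $\cG(x)\ge c|\gamma(x)|\ge\frac c2|x|\,\omega(|x|)$, for some $c>0$. Since $\cG$ is positive and superharmonic in the upper half-plane,
$$
\frac{\cG(iy)}y\ge\frac1\pi\int_{-1}^1\frac{\cG(x)\,dx}{x^2+y^2}\ge\frac c\pi\int_0^1\frac{x\,\omega(x)\,dx}{x^2+y^2}\longrightarrow\infty .
$$
This proves \eqref{green}.

{\it The function.} Put $C=C_0+1$ and $F=\Phi(w_2)e^{iCw_1}$. By \eqref{green}, $|F|\le e^{-|z|^2}$ on $M$. The series $\Theta(\zeta)=\sum_{j\ge1}j^{-2}\zeta^{2^j}$ is continuous on $\overline\Delta$ and has $\partial\Delta$ as natural boundary. The function $f=\Theta\circ F$ is CR on $M$. Indeed, it is a locally uniform limit of holomorphic functions $\Theta(\kappa\Phi(w_2+i\varepsilon)e^{iCw_1})$, with $\kappa\uparrow1$ and $\varepsilon\downarrow0$.

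Suppose that $f$ has an extension $\tilde f$ to a wedge $\cW=\{q+(0,i\nu):q\in V,\ \nu\in\Gamma\}$ at $0$. Shrinking it, we may assume that $\cW$ is small and connected and that $\nu_2$ has constant nonzero sign on $\Gamma\subset\R^2$. Near each point of $V$ with $z\ne0$, the function $\Theta\circ F$ is holomorphic. By boundary uniqueness it agrees there with $\tilde f$. Fix $\nu\in\Gamma$.

If $\nu_2>0$, then $F$ is holomorphic in $\cW$ and $dF\ne0$. By \eqref{green}, $|F(0,it\nu)|>1$ for small $t>0$. So a component of $\cW\cap\{|F|<1\}$ on which $\tilde f=\Theta\circ F$ has a boundary point in $\cW$. Using $F$ as a coordinate near that point, we continue $\Theta$ across a point of $\partial\Delta$. This is impossible.

If $\nu_2<0$, take small $z\ne0$ and small $u_1$, and consider the segment
$$
q_t=\big(z,\ u_1+i|z|^2+it\nu_1,\ i|z|^4+it\nu_2\big)\in\cW,\qquad0<t\le t_0=|z|^4/|\nu_2| .
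$$
On it $|F|\le\exp(-|z|^2+O(|z|^4))<1$. Hence $\tilde f=\Theta\circ F$ near $q_t$ for $t<t_0$, and therefore on the part $\Im w_2>0$ of a neighborhood of $q_{t_0}$. Choose $u_1$ so that $\Theta'(F(q_{t_0}))\ne0$. Then $\Phi(w_2)=e^{-iCw_1}\Theta^{-1}(\tilde f)$ continues holomorphically to $w_2=0$. So $\cG(iy)=O(y)$, which contradicts \eqref{green}. \qed

\stat{Theorem 4.2.} {\it Suppose that $\omega$ does not satisfy {\rm (O)}. There is a hypersurface $M\subset\C^2$ of class $C^{1,\omega}$ that is a single orbit of curves and carries a continuous CR function extending to neither side at $0$.}

\pf Choose $\beta\in C_c^\infty(-1,1)$ with $|\beta|\le1$, $\beta(0)=0$ and $\beta'(0)=1$. Let $M=\{v=h(x,u)\}$, where
$$
h=u\,\omega(|u|)\,\beta(x/u)\quad(u\ne0),\qquad h(x,0)=0 .
$$
With $\rho=|(x,u)|$ we have $|dh|\le C\omega(\rho)$ and $|d^2h|\le C\omega(\rho)/\rho$. Since $\omega(t)/t$ is nonincreasing, $dh$ has modulus $C'\omega$.

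Complex tangential curves satisfy $(1+h_u^2)\,du=-h_x(dy+h_u\,dx)$. Keeping $y$ fixed, we join any point to $\{x=0\}$. There the equation becomes $du/dy=-\omega(|u|)$. Its solutions reach $u=0$ in finite time, forward or backward, because (O) fails. The line $x=u=0$ is complex tangential. So $M$ is one orbit.

On $M$ we have $|v|\le|u|/5$, so $\Re w^2\ge0$. Hence
$$
f=\lim_{\varepsilon\downarrow0}\tfrac12\big(w+\sqrt{w^2+\varepsilon}\,\big)
$$
is CR. It equals $w$ for $u>0$ and $0$ for $u\le0$. Boundary uniqueness excludes an extension to either side at $0$. \qed

This hypersurface contains the complex line $\{w=0\}$. When $\omega$ satisfies (D), Theorem 3.3 shows that it is not globally minimal at $0$ in the sense of discs. So the two notions do differ in the class $C^{1,\alpha}$.

\head{\S 5. The converse.}

We use two classical theorems. By Lewy's theorem \cite{BO}, if the Levi form of a smooth hypersurface has eigenvalues of both signs at a point, then all continuous CR functions on the hypersurface extend holomorphically to one neighborhood of that point. By Bochner's theorem \cite[Theorem 2.5.10]{HO}, a function holomorphic in a connected open tube extends to the convex hull of the tube.

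\stat{Theorem 5.1.} {\it Write $x=\Re z$ for $z\in\C^2$, and let
$$
M=\big\{(z,w)\in\C^2\times\C:\ x\ne0,\quad w\in\R\sqrt{x_1+ix_2}\,\big\}.
$$
Then $M$ is a connected real analytic hypersurface. It is not globally minimal, in either sense, at any point of $S=M\cap\{w=0\}$. Nevertheless every $f\in CR(M)$ is the restriction of an entire function.}

\pf The line $\R\sqrt{x_1+ix_2}$ does not depend on the choice of the root, and locally $M$ is given by $\Im(w/\sqrt{x_1+ix_2})=0$. The connected complex hypersurface $S$ is closed in the smooth manifold $M$, so it is an orbit of curves. Near a point of $S$, after a rotation of $w$, the equation of $M$ is $\Im w=a(z)\Re w$, with $a$ smooth and small. By Proposition 1.2, a disc attached there whose boundary meets $S$ has $w\equiv0$. So $\cO_\cU[p]\subset S$ for $p\in S$ and for a sufficiently fine cover $\cU$.

Under $\Pi(z,\zeta)=(z,e^{i\zeta})$, the preimage of $M\setminus S$ is the tube $\tilde M=\Sigma+i\R^3$ over the half helicoid
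$$
\Sigma=\{(\rho\cos2s,\ \rho\sin2s,\ s):\ \rho>0,\ s\in\R\}.
$$
This surface is connected and its convex hull is $\R^3$. Its Gauss curvature is negative, so the Levi form of $\tilde M$ has eigenvalues of both signs everywhere.

By Lewy's theorem and invariance under imaginary translations, CR functions on $\tilde M$ extend to balls $B(q+iy,r(q))$, for $q\in\Sigma$ and $y\in\R^3$, with radii independent of $y$. The extensions to the balls of radii $r(q)/3$ agree on overlaps. Indeed, if two such balls meet, the smaller lies in the triple of the larger, and on it the two extensions agree along $\tilde M$. We obtain a holomorphic function on a connected open tube. By Bochner's theorem it is entire.

Thus restriction to $\tilde M$ is a continuous bijection from the entire functions on $\C^3$ onto the Fr\'echet space $CR(\tilde M)$. By the open mapping theorem, for each compact $L\subset\C^3$ there are a compact $K\subset\tilde M$ and a constant $C$ such that
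\begin{equation}\label{open}
\sup_L|F|\le C\sup_K|F|\qquad\hbox{for all entire }F .
\end{equation}

Now let $f\in CR(M)$, and let $F$ be the entire extension of $f\circ\Pi$. By uniqueness, $F$ has period $2\pi$ in $\zeta$. So $F=\tilde f\circ\Pi$, with $\tilde f$ holomorphic on $\C^2\times(\C\setminus\{0\})$. Apply \eqref{open} to the functions $F(z,\zeta+i\tau)$, $\tau\ge0$, with $L=\{|z|\le R\}\times[0,2\pi]$. The sets $\Pi(K+(0,i\tau))$ all lie in the compact subset
$$
\{(z,tw):(z,w)\in\Pi(K),\ 0\le t\le1\}
$$
of $M$, on which $f$ is bounded. Hence $\tilde f$ is bounded on $\{|z|\le R,\ 0<|w|\le1\}$ for every $R$. By Riemann's removable singularity theorem, $\tilde f$ is entire. It equals $f$ on $M\setminus S$, and so on $M$. \qed

There is no conflict with \cite{BR}. At points of $S$ some germs of CR functions extend to neither side, but none of these germs comes from a CR function on all of $M$.

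\begin{thebibliography}{MP2}

\bibitem[AH]{AH} R. A. Ayrapetyan and G. M. Henkin, {\it Analytic continuation of CR functions through the ``edge of the wedge''}, Soviet Math. Dokl. 24 (1981).

\bibitem[BR]{BR} M. S. Baouendi and L. P. Rothschild, {\it Cauchy--Riemann functions on manifolds of higher codimension in complex space}, Invent. Math. 101 (1990), 45--56.

\bibitem[BRT]{BRT} M. S. Baouendi, L. P. Rothschild and J.-M. Tr\'epreau, {\it On the geometry of analytic discs attached to real manifolds}, J. Differential Geom. 39 (1994), 379--405.

\bibitem[BT]{BT} M. S. Baouendi and F. Treves, {\it A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. 113 (1981), 387--421.

\bibitem[BO]{BO} A. Boggess, {\it CR manifolds and the tangential Cauchy--Riemann complex}, CRC Press, 1991.

\bibitem[CH]{CH} E. M. Chirka, {\it Levi and Tr\'epreau theorems for continuous graphs}, Proc. Steklov Inst. Math. 235 (2001).

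\bibitem[HO]{HO} L. H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[JO]{JO} B. J\"oricke, {\it Deformation of CR-manifolds, minimal points and CR-manifolds with the microlocal analytic extension property}, J. Geom. Anal. 6 (1996), 555--611.

\bibitem[ME]{ME} J. Merker, {\it Global minimality of generic manifolds and holomorphic extendibility of CR functions}, Internat. Math. Res. Notices (1994), no. 8; arXiv:math/0411592.

\bibitem[MP1]{MP1} J. Merker and E. Porten, {\it On removable singularities for integrable CR functions}, Indiana Univ. Math. J. 48 (1999); arXiv:math/9902040.

\bibitem[MP2]{MP2} J. Merker and E. Porten, {\it Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities}, Int. Math. Res. Surv. (2006), Article ID 28295; arXiv:math/0701531.

\bibitem[PI]{PI} S. I. Pinchuk, {\it A boundary uniqueness theorem for holomorphic functions of several complex variables}, Mat. Zametki 15 (1974).

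\bibitem[PO]{PO} Ch. Pommerenke, {\it Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[ST]{ST} P. Stefan, {\it Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. 29 (1974), 699--713.

\bibitem[SU]{SU} H. J. Sussmann, {\it Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem[TR1]{TR1} J.-M. Tr\'epreau, {\it Sur le prolongement holomorphe des fonctions CR d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\C^n$}, Invent. Math. 83 (1986), 583--592.

\bibitem[TR2]{TR2} J.-M. Tr\'epreau, {\it Sur la propagation des singularit\'es dans les vari\'et\'es CR}, Bull. Soc. Math. France 118 (1990), 403--450.

\bibitem[TU1]{TU1} A. E. Tumanov, {\it Extension of CR functions into a wedge from a manifold of finite type}, Mat. Sb. 136 (1988), 128--139.

\bibitem[TU2]{TU2} A. E. Tumanov, {\it Extension of CR functions into a wedge}, Mat. Sb. 181 (1990), 951--964.

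\bibitem[TU3]{TU3} A. E. Tumanov, {\it Connections and propagation of analyticity for CR functions}, Duke Math. J. 73 (1994), 1--24.

\end{thebibliography}

\end{document}
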